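\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\End}{\mathcal{E}nd\,}

\begin{document}
\title{The fine classification of two rational surfaces in $\PP^4$\\
by means of rank $2$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catanese and Hulek determined the configurations of ten points in the plane
which give the non-special rational surface of degree $9$ in $\PP^4$. We give a
short proof of their theorem, based only on Riemann--Roch and Serre duality. It
shows in addition that three of their eight types of conditions imply the other
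five. The same method proves their classification of the special rational
surfaces of degree $8$.
\end{abstract}

\section{Introduction}

Alexander \cite{A} classified the non-special rational surfaces in $\PP^4$.
Their degree is at most $9$, and in degree $9$ they are blow-ups of $\PP^2$ in
ten points, embedded by $|13L-4\sum x_i|$. The fine classification asks exactly
which positions of the points make such a system very ample. Catanese and
Franciosi \cite{CF} answered this in degree $\le8$. The last case, degree $9$,
was settled by Catanese and Hulek \cite[Theorem 2.2]{CH}, who also treated
Okonek's special surface of degree $8$ \cite{O}, \cite[Theorem 3.14]{CH}.

The proofs in \cite{CH} write the hyperplane class $H$ as the sum of a plane
curve and a pencil. A lemma of Alexander and Bauer reduces the problem to these
curves. In degree $9$ one then applies the curve embedding theorem of
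\cite{CFHR}, and this requires a long numerical study of all subcurves of all
members of the pencil. We shall not use the pencil, or either of these two
results. Our tool is the following form of Reider's method \cite{R}.

\begin{proposition}\label{tool}
Let $X$ be a smooth rational surface with canonical class $K$. Let $N,M$ be
divisors with $N$ nef, $N.K<0$ and $N.M>0$. Let $Z\subset X$ be a finite
subscheme, of length $z\ge0$, which is minimal with the property
$H^1(\cI_Z(K+M))\ne0$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] There is a curve $B\supset Z$ with $2N.B\le N.M$ and
$B.(M-B)\le z$.
\item[\rm(ii)] We have $4z\ge M^2+3$. Moreover $Z$ is the zero scheme of a
section of a rank $2$ bundle $E$ with $c_1(E)=M$, such that $2N.A<N.M$ for every
invertible subsheaf $\cO(A)\subset E$.
\end{itemize}
\end{proposition}

The ideas behind this statement are known. The construction of $E$ is Serre's,
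and its use here is Reider's; see \cite[\S\S3,4]{L}. The inequality in (ii) is
Schwarzenberger's inequality for stable bundles \cite{S}. Replacing Bogomolov's
theorem by Riemann--Roch for $\End E$ is familiar on K3 surfaces \cite{DM}, and
the closest precedent known to us is Knutsen's work on K3 and Enriques surfaces
\cite[\S3]{K}. What we observe is that the gain over Bogomolov's bound is exactly
what the two surfaces require. In degree $9$ we have $(H-K)^2=6$. This is out of
reach of Reider's theorem, but it excludes (ii) for $z\le2$.

Section~\ref{nine} contains the proof of the proposition and of the main result,
the classification in degree $9$ (Theorem~\ref{main}). The curves $B$ of case
(i) are ruled out by a second application of Riemann--Roch. In
section~\ref{eight}, on which section~\ref{nine} does not depend, we treat degree
$8$ (Theorem~\ref{second}). There case (ii) occurs with equality, and the bundle
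$E$ itself gives the embedding. Section~\ref{outlook} comments on moduli and on
other surfaces.

\medskip\noindent\textbf{Conventions.}
We work over $\mathbb C$. A curve is a non-zero effective divisor, and $p$
denotes the arithmetic genus. On a blow-up of $\PP^2$, the class of a line is
$L$, and a point and its total exceptional divisor have the same name. By
duality $h^2(G)=0$ if $L.G>-3$. We say that $|H|$ embeds $S$ into $\PP^4$ if $H$
is very ample and $h^0(H)=5$.

\section{The non-special surface of degree $9$}\label{nine}

We first prove the general criterion.

\begin{proof}[Proof of Proposition~\ref{tool}]
By Serre duality there is a non-split extension
\begin{equation}\label{serre}
0\longrightarrow\cO\longrightarrow E\longrightarrow\cI_Z(M)\longrightarrow0 .
\end{equation}
The sheaf $E$ is locally free. Otherwise $E^{\vee\vee}/\cO=\cI_{Z'}(M)$ with
$Z'\subsetneq Z$, so \eqref{serre} is the pull-back of an extension of
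$\cI_{Z'}(M)$ by $\cO$, and this splits by the minimality of $Z$. We have
$c_1(E)=M$ and $c_2(E)=z$.

Suppose there is $\cO(A)\subset E$ with $2N.A\ge N.M$. Since $N$ is nef we may
take it saturated, and then $0\le c_2(E(-A))=z-A.(M-A)$. As $N.A>0$, there is no
non-zero map $\cO(A)\to\cO$. So $\cO(A)\to\cI_Z(M)$ is non-zero, and it defines
$B\in|M-A|$ containing $Z$. If $B$ were $0$, this map would split \eqref{serre}.
Thus (i) holds.

Suppose there is no such $A$, and let $T$ be $0$ or $K$. Then no map $E\to E(T)$
has generic rank $1$. Indeed, its kernel $\cO(A)$ and its image would give two
subsheaves $\cO(A)$ and $\cO(M-A-T)$ of $E$, whose $N$-degrees add up to at least
$N.M$. So a map $E\to E(T)$ with zero determinant is zero. Subtracting an
eigenvalue, we see that every endomorphism of $E$ is a scalar. Since
$H^0(2K)=0$, we also get $\operatorname{Hom}(E,E(K))=0$, that is,
$h^2(\End E)=0$. Riemann--Roch now gives
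$$1\ge\chi(\End E)=4+M^2-4z,$$
and (ii) holds.
\end{proof}

Let $S$ be the blow-up of $\PP^2$ in ten points $x_1,\dots,x_{10}$, possibly
infinitely near, and let $H=13L-4\sum x_i$. The conditions of \cite{CH} are the
following, where different letters stand for different indices.
\begin{itemize}
\item[(0)] None of the points is infinitely near.
\item[(1)] $|L-\sum_{i\in I}x_i|=\emptyset$ whenever $|I|\ge4$.
\item[(2)] $|2L-\sum_{i\in I}x_i|=\emptyset$ whenever $|I|\ge7$.
\item[(3)] $|3L-\sum x_i|=\emptyset$.
\item[(3$'$)] $|3L-2x_i-\sum_{k\ne i,j}x_k|=\emptyset$ for all $i,j$.
\item[(4)] $|4L-2x_i-2x_j-2x_k-\sum_{l\ne i,j,k}x_l|=\emptyset$ for all $i,j,k$.
\item[(6)] $|P_j|=\emptyset$ for all $j$, where $P_j=6L-x_j-2\sum_{i\ne j}x_i$.
\item[(10)] $\dim|10L-4x_1-3\sum_{i\ge2}x_i|=1$.
\end{itemize}

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $|H|$ embeds $S$ into $\PP^4$.
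\item[\rm(b)] All the conditions above hold.
\item[\rm(c)] Conditions {\rm(0)}, {\rm(4)} and {\rm(6)} hold.
\end{itemize}
\end{theorem}

\begin{remark}
The equivalence of (a) and (b) is \cite[Theorem 2.2]{CH}. We have not found
(c) in the literature. It shows in particular that the asymmetric condition (10)
can be dropped.
\end{remark}

\begin{proof}
\emph{(a) implies (b).} This is the easy direction, and we argue essentially as
in \cite{CH}. The classes $x_i-x_j$ and those in (1)--(4) have $H$-degree $\le0$,
so they are not effective. Next, for a very ample polarization:
\begin{equation}\label{conic}
\text{a curve of degree $2$ whose class is not divisible by $2$ has }
p\in\{0,-1\},
\end{equation}
because it is a smooth conic or a union of two distinct lines. Since $H.P_j=2$
and $p(P_j)=1$, this gives (6). Finally take $C\in|3L-\sum_{i\ge2}x_i|$. The
class in (10) is $H-C$, and $h^0(H-C)\ge\chi(H-C)=2$. If $h^0(H-C)\ge3$, then
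$C$ is contained in a line of $\PP^4$, which is impossible as $H.C=3$.

\smallskip
Trivially (b) implies (c).

\smallskip
\emph{(c) implies (a).} Put $M=H-K=L-5K=16L-5\sum x_i$, so that $M^2=6$. For a
curve $B\equiv aL-\sum b_ix_i$ set
$$q=B.(M-B)=a(16-a)-\sum b_i(5-b_i).$$

\begin{claim}
If $a\le8$, then $q\ge3$.
\end{claim}

Granting this, suppose that $H^1(\cI_Z(H))\ne0$ for some subscheme $Z$ of length
$z\le2$, possibly empty. Take $Z$ minimal and apply Proposition~\ref{tool} with
$N=L$. Case (i) contradicts the Claim. Case (ii) is impossible because
$4z\le8<M^2+3$. Hence all these groups vanish. So $H$ is very ample, and
$h^0(H)=\chi(H)=5$.

\smallskip
\emph{Proof of the Claim.} We have $P_j=-2K+x_j$, so $\chi(P_j)=0$ and
$2P_j-K=M-L+2x_j$. Riemann--Roch gives
$$2\chi(P_j-B)=B^2-B.(2P_j-K)=a-2b_j-q .$$
Now $h^0(P_j-B)=0$ by (6), and $h^2(P_j-B)=0$ since $a\le8$. Thus
$\chi(P_j-B)\le0$ for every $j$. With $b=\min b_j$ this says
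\begin{equation}\label{key}
q\ge a-2b .
\end{equation}
If $a\le6$ and $b\ge2$, we obtain a member of $|P_1|$ by adding lines and
exceptional curves to $B$, against (6). Applying this to $B$ and to $2B$ we find
\begin{equation}\label{small}
b\le1\ \text{ if }a\le6,\qquad b\le0\ \text{ if }a\le3 .
\end{equation}
Note also that $t(5-t)\le6$ and $t(5-t)\le4t$ for every integer $t$.

\smallskip\noindent
$a=7,8$: Here $q\ge63-60=3$.

\smallskip\noindent
$a=3,5,6$: Here $q\ge3$ by \eqref{key} and \eqref{small}.

\smallskip\noindent
$a=4$: If $b\le0$, then $q\ge4$ by \eqref{key}. If $b=1$, then by (4) at most
two of the $b_i$ exceed $1$, so $q\ge48-2\cdot6-8\cdot4=4$.

\smallskip\noindent
$a=1,2$: By (0) the points are distinct points of $\PP^2$. Apply \eqref{key} and
\eqref{small} to the strict transform of a line, or of a smooth conic, through
exactly $n$ of them. We get $15-4n\ge1$, respectively $28-4n\ge2$. So $n\le3$,
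respectively $n\le6$. Hence $\sum b_i\le3a$ for any $B$ with $a=1,2$, and
$q\ge a(16-a)-12a\ge3$.

\smallskip\noindent
$a=0$: By (0), $B=\sum m_ix_i$ with $m_i\ge0$, not all zero. So
$q=\sum m_i(5+m_i)\ge6$.

\smallskip
This proves the Claim and the theorem.
\end{proof}

\section{The special surface of degree $8$}\label{eight}

Now let $S$ be the blow-up of $\PP^2$ in points $x_1,\dots,x_4,y_5,\dots,y_{16}$,
possibly infinitely near, and put
$$H=6L-2\sum x_i-\sum y_k,\qquad D_i=H-x_i,\qquad \Lambda_{ij}=L-x_i-x_j .$$
For a given $i$, the conditions of \cite{CH} are as follows.
\begin{itemize}
\item[(P)] No curve $B$ on $S$ has $L.B\le6$, $p(B)\le2$ and $H.B\le2p(B)$.
\item[(Q)] $|D_i-2x_i|$, $|D_i-x_i-y_k|$ and $|D_i-2y_k|$ are empty.
\item[(R)] $\dim|H-\Lambda_{ij}|\le1$, and $\dim|D_i-C|\le0$ for every curve $C$
of class $\Lambda_{ij}$, $\Lambda_{ij}-y_k$ or $y_k$.
\item[$(D_i)$] $\dim|D_i|=1$.
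\item[$(\Delta_i)$] On a $3$-connected $D\in|D_i|$, the classes $H-(L-x_i)$ and
$2L-\sum x_j$ restrict to the same line bundle.
\end{itemize}
Since $K_S+D_i=(L-x_i)+(2L-\sum x_j)$, the last condition says that
$\cO_D(H)\cong\omega_D$.

Assume (P). The classes $x_i-x_j$, $y_k-x_j$, $y_k-y_l$ and $L-x_i-x_j-x_m$ have
genus $0$ and $H$-degree $\le0$, so they are not effective. Hence blowing up the
$x_i$ gives the del Pezzo surface $X$ of degree $5$, and $\pi:S\to X$ is the
blow-up of a set $Y$ of twelve distinct points. For the same reason none of the
ten lines of $X$ contains two points of $Y$. We put $h=-K_X$, and we identify
divisors on $X$ with their total transforms. Thus $H=2h-\sum y_k$ and
$K_S+H=h$.

Recall that $X$ has five conic pencils $|\Sigma|$, namely the $|L-x_i|$ and
$|2L-\sum x_j|$. Each $|h-\Sigma|$ blows down four disjoint lines and maps $X$
onto $\PP^2$. The two pencils $|L-x_i|$ and $|2L-\sum x_j|$ together blow down
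the three disjoint lines $\Lambda_{ij}$ and map $X$ onto $\PP^1\times\PP^1$.

In what follows $F$ denotes a rank $2$ bundle on $X$ with $c_1=h$ and $c_2=2$
which is stable, meaning that $h.A\le2$ for all $\cO(A)\subset F$. Note that
$c_2(F(-A))=2-h.A+A^2$.

\begin{proposition}\label{exists}
If {\rm(P)} holds and $h^1(H)\ne0$, then $Y$ is the zero scheme of a section of
$F(h)$ for some such $F$.
\end{proposition}

\begin{proof}
We have $H^1(X,\cI_Y(2h))=H^1(S,H)\ne0$. Choose $Z\subset Y$ minimal with
$H^1(\cI_Z(2h))\neq0$, and apply Proposition~\ref{tool} on $X$ with $N=h$ and
$M=3h$. In case (ii) we get $4z\ge48$, so $Z=Y$, and we can take $F=E(-h)$.

In case (i) there is a curve $B\supset Z$ with $d=h.B\le7$ and $3d-B^2\le z$.
The curve $B'=B-\sum_{y_k\in Z}y_k$ on $S$ has $p(B')=p(B)$ and
$$H.B'=2d-z\le B^2-d=2p(B)-2 .$$
By the index theorem $B^2-d\le d^2/5-d<4$, so $p(B)\le2$. Finally
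$L.B=d-\Sigma.B$ with $\Sigma=2L-\sum x_j$. If $L.B\ge7$, then $d=7$ and
$\Sigma.B=0$, whence $B^2\le0$ and $z\ge21$, which is absurd. So $L.B\le6$, and
$B'$ violates (P).
\end{proof}

\begin{lemma}\label{bundle}
The bundle $F$ is globally generated and $h^0(F)=5$. If $\zeta\subset X$ has
length $2$ and is not contained in a line, then $H^0(F)\to H^0(F|_\zeta)$ is
onto. For every line $\ell$ we have $h^0(F(-\ell))\le2$.
\end{lemma}

\begin{proof}
For each conic class $\Sigma$ we have $\chi(F(-\Sigma))=1$, while
$h^2(F(-\Sigma))=h^0(F(\Sigma-2h))=0$ by stability. So $F(-\Sigma)$ has a
non-zero section. By stability it does not vanish on a curve, and as
$c_2(F(-\Sigma))=0$ it vanishes nowhere. We obtain
\begin{equation}\label{ext}
0\longrightarrow\cO(\Sigma)\longrightarrow F\longrightarrow\cO(h-\Sigma)
\longrightarrow0 ,
\end{equation}
which is exact on global sections since $h^1(\Sigma)=0$. This gives the first
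assertion. The map to $\PP^1\times\PP^1$ embeds $\zeta$, so one of its two
pencils $|\Sigma|$ separates $\zeta$. So does $|h-\Sigma|$, and \eqref{ext} gives
the second assertion. Lastly, $F|_\ell$ has degree $1$, so two sections cannot
generate it. Hence $H^0(F)\to H^0(F|_\ell)$ has rank at least $3$.
\end{proof}

\begin{proposition}\label{embeds}
Let a section of $F(h)$ have as its zero scheme a set $Y$ of twelve distinct
points, no two on a line. Then $|H|$ embeds $S$ into $\PP^4$, and
$h^0(S,H-\ell)=2$ for every line $\ell$ of $X$.
\end{proposition}

\begin{proof}
On $S$ the section vanishes simply along $\sum y_k$ and gives an exact sequence
of bundles
\begin{equation}\label{onS}
0\longrightarrow\cO_S(K_S)\longrightarrow\pi^*F\longrightarrow\cO_S(H)
\longrightarrow0 .
\end{equation}
If $T$ is $0$ or a line, then $h^0(K_S-T)=h^1(K_S-T)=0$, and so
$H^0(X,F(-T))\cong H^0(S,H-T)$. By Lemma~\ref{bundle}, $|H|$ is free,
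$h^0(H)=5$ and $h^0(H-\ell)\le2$.

The total transform of $\ell$ is either a $\PP^1$ of $H$-degree $2$ or a
transversal pair of $\PP^1$'s of $H$-degree $1$. On it $H$ is very ample with
three sections. Therefore $h^0(H-\ell)=2$, and $|H|$ embeds this curve. Being
free, $|H|$ also embeds each $y_k$ as a line. Any subscheme $\xi\subset S$ of
length $2$ lying on none of these curves maps isomorphically to a subscheme
$\zeta\subset X$ lying on no line. Then
$H^0(F)\to H^0(F|_\zeta)\to H^0(\cO_\xi(H))$ is onto by Lemma~\ref{bundle}.
\end{proof}

What remains is to compare this with the conditions of \cite{CH}.

\begin{lemma}\label{connected}
Assume {\rm(P)}. If $D\in|D_i|$ is not $3$-connected, then it contains one of
the curves $C$ listed in {\rm(R)}.
\end{lemma}

\begin{proof}
Let $D=A+B$ with curves $A,B$ and $A.B\le2$. Put $A_0=\pi_*A$ and $B_0=\pi_*B$,
and write $A=A_0-\sum a_ky_k$. Then $A.B=A_0.B_0+\sum a_k(a_k-1)\ge A_0.B_0$.
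Since $A_0+B_0\equiv2h-x_i$ has degree $9$, we may assume $d=h.A_0\le4$. If
$A_0=0$, then $D$ contains some $y_k$. Otherwise the even number $d-A_0^2$ is at
least $d-d^2/5>0$, and
$$2\ge A_0.B_0=(h-x_i).A_0+(d-A_0^2)\ge(h-x_i).A_0+2 .$$
As $h-x_i=(L-x_i)+(2L-\sum x_j)$, both pencils contract $A_0$. So $D$ contains
the strict transform of some $\Lambda_{ij}$, which has class $\Lambda_{ij}$ or
$\Lambda_{ij}-y_k$.
\end{proof}

\begin{theorem}\label{second}
Fix $i$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $|H|$ embeds $S$ into $\PP^4$.
\item[\rm(b)] Conditions {\rm(P)}, {\rm(Q)}, {\rm(R)}, $(D_i)$ and $(\Delta_i)$
hold.
\item[\rm(c)] Condition {\rm(P)} holds and $h^1(H)\ne0$.
\end{itemize}
Moreover {\rm(P)}, {\rm(R)} and $(D_i)$ imply that $|D_i|$ has a $3$-connected
member, and under {\rm(a)} every such member satisfies $(\Delta_i)$.
\end{theorem}

The equivalence of (a) and (b) is \cite[Theorem 3.14]{CH}.

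\begin{proof}
By Lemma~\ref{connected}, conditions (P), (R) and $(D_i)$ imply that all but
finitely many members of the pencil $|D_i|$ are $3$-connected. If
$\cO_D(H)\cong\omega_D$ for some $D\in|D_i|$, then $h^1(H)\ge h^1(\omega_D)\ge1$,
because $h^2(H-D)=h^2(x_i)=0$. Thus (b) implies (c). By
Propositions~\ref{exists} and~\ref{embeds}, (c) implies (a).

Assume (a). Then $h^1(H)=1$, since $\chi(H)=4$. Condition (P) follows from
\cite[Proposition 5.2]{CF}, which states that a curve $B$ with $p(B)\le2$ on a
smooth surface satisfies $H.B\ge2p(B)+1$ for every very ample $H$. So
Propositions~\ref{exists} and~\ref{embeds} apply. They give $(D_i)$ and the first
part of (R). If $\dim|D_i-C|\ge1$ for a curve $C$ as in (R), then $x_i+C$ is a
plane curve of degree at least $3$. This contradicts $p(x_i+C)=x_i.C-1\le0$.

For $(\Delta_i)$ and (Q), let $D\in|D_i|$ correspond to $t\in H^0(F(-x_i))$, and
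let $T\ge0$ be the divisorial part of the zero scheme of $t$. By stability $T$ is
$0$ or a line. The number $c_2(F(-x_i-T))\ge0$ equals $0$ in the first case and
$2x_i.T-2$ in the second, where therefore $x_i.T=1$. In both cases $t$ defines a
nowhere vanishing section of $F(-x_i-T)$. By \eqref{onS},
\begin{equation}\label{trivial}
D=T+D'\quad\text{with}\quad\cO_{D'}(K_S-x_i-T)\cong\cO_{D'} .
\end{equation}
If $T\ne0$, then $T.D'=T.(2h-x_i-T)=2$. So for $3$-connected $D$ we have $T=0$,
and \eqref{trivial} gives $\omega_D=\cO_D(K_S+H-x_i)\cong\cO_D(H)$. This is
$(\Delta_i)$.

Since $(K_S-x_i-T).y_k=-1$, the curve $D'$ contains no $y_k$. Hence $D$ contains
at most one $y_k$, counted with multiplicity, and none if $T=0$. In particular
$|D_i-2y_k|=\emptyset$. If $D\ge x_i+y_k$, it follows that $T\ne0$ and that the
line $x_i$ misses $Y$. Then $x_i$ is a component of $D'$ with
$(K_S-x_i-T).x_i=-1$, against \eqref{trivial}. Finally $D_i-2x_i$ has degree $2$
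and genus $-3$ and is not divisible by $2$, so it is not effective by
\eqref{conic}. This proves (Q).
\end{proof}

\section{Outlook}\label{outlook}

The bundle $F$ is well known: it is the dual tautological bundle for the
classical embedding of $X$ in the Grassmannian $G(2,5)$. It gives a counterpart
of the existence and moduli statements \cite[Theorems 3.17 and 3.20]{CH}, with a
different parameter space. Take $\Sigma=2L-\sum x_j$ in \eqref{ext}. Since
$h^1(\Sigma-L)=1$, there is a unique non-split extension of $\cO(L)$ by
$\cO(\Sigma)$. It is stable, because a line subsheaf of degree $\ge3$ would split
it. So $F$ exists and is unique, and $h^0(F(h))=9+11=20$. The sections as in
Proposition~\ref{embeds} form an open set $V\subset\PP^{19}$, which is non-empty
because $F(h)$ is globally generated. The set $Y$ determines its point of $V$,
since $h^1(H)=1$ and $F$ is simple. The pair $(S,H)$ determines $Y$ up to
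$\operatorname{Aut}X=S_5$, since $K_S+H=h$. Hence the isomorphism classes of
these polarized surfaces are the points of $V/S_5$.

Proposition~\ref{tool} is also suited to the other non-special rational surfaces
in $\PP^4$. For such a surface of degree $d$ with $h^0(H)=5$, Riemann--Roch gives
$H.K=d-8$. The double point formula $d^2-10d-5H.K-2K^2+12=0$ then yields
$$(H-K)^2=6+\tfrac12(d-8)(d-9)\ge6 .$$
So case (ii) never occurs for $z\le2$, and to recover the lists of \cite{CF} one
would only have to examine the curves of case (i). We have not carried this out.

\end{document}
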